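\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\lm{\lambda}
\def\tl{\tilde}
\def\ii{\mathrm{i}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cI{\mathcal{I}}
\def\cB{\mathcal{B}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\begin{document}

\begin{center}
{\Large\bf Exact discretisation of the focusing Ablowitz-Ladik flow with the least number of B\"acklund transformations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Zullo left open whether compositions of his explicit B\"acklund transformations (BTs) can discretise exactly the physical flow of the Ablowitz-Ladik hierarchy. We solve this problem for the focusing model. On every level set of the $N$-periodic chain, singular or not, and for every time step outside a discrete set, the flow is a phase rotation composed with at most $\lfloor N/2\rfloor$ BTs whose parameters are constant on the level set. For almost all initial data this number cannot be lowered. On the infinite chain, a bounded solution is reached from its initial value by finitely many BTs, at even one non-zero time, if and only if it is of finite type. The interpolating Hamiltonian of the composed map and some analytical examples are given.
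\end{abstract}

\section{Introduction}

Integrable time discretisations of the Ablowitz-Ladik (AL) lattice \cite{AL1} go back to Ablowitz and Ladik themselves \cite{AL2}. Suris \cite{S} and Tsuchida \cite{TT} brought such schemes to a local, implicit form. Zullo \cite{Z1} obtained explicit B\"acklund transformations (BTs) with two parameters $(\mu,\theta)$ and found the Hamiltonian that interpolates their iterations. This Hamiltonian involves all the conserved quantities, so the map follows a flow of the hierarchy which in general is not the physical one.

For a focusing chain with sixteen sites, Zullo suggested that a composition of BTs with sixteen parameters could be tuned to the physical flow (see also \cite{Z2}). He left open both the Hamiltonian of a composition and the exact discretisation itself. The first point is easily settled, because the Hamiltonians of the factors commute. The second is an existence problem, and counting parameters does not solve it: we will see that the count already fails for two sites.

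We prove the following results for the focusing model.
\begin{itemize}
\item On every level set of the $N$-periodic chain, the time-$t$ map is a rotation $q\mapsto e^{\ii\phi}q$ composed with finitely many of Zullo's maps. The parameters depend only on $t$ and on the conserved quantities. For every $t$, $N-1$ maps are enough. For $t$ outside a discrete set, $\lfloor N/2\rfloor$ maps are enough, and for almost all initial data they are necessary (Proposition 4).
\item Similar counts hold for all solutions of finite type, periodic or not, including multi-solitons (Proposition 3).
\item No other bounded solution on the infinite chain can be discretised in this way, even for a single time step (Proposition 5).
\end{itemize}
The rotation can be absorbed in the constant $w$ of the general map of \cite{Z1}. For $t$ outside a discrete set it can also be dispensed with, by using $\lfloor N/2\rfloor+1$ maps.

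The closest general result is due to Kuznetsov and Vanhaecke \cite{KV}, who describe BTs on generic complex level sets as translations on the Jacobian of the spectral curve. Together with Jacobi inversion and the finite-gap theory of the AL model \cite{MEKL,GHMT}, this makes it natural to expect about $N/2$ factors on a smooth curve. For Hill's operator, motion on the isospectral set by Darboux transformations is classical \cite{FIT}. Recently Kotani, Xu and Zhang \cite{KXZ} solved the Toda lattice by iterating infinitely many Darboux transformations. What we add is a finite factorisation into maps that preserve the focusing reduction, its validity on singular level sets, the matching lower bound along the physical flow, and the converse on the infinite chain. We have not found these statements in the literature.

Several tools are borrowed. The pairs $(a,b)$ of section \ref{sec4} are Baker-Akhiezer functions \cite{MEKL}, written so that the curve may be singular. Our Lax matrices are polynomial Killing fields, for which the removal of zeros is standard \cite{HKS}. The splitting of a dressing into simple factors follows the idea of Terng and Uhlenbeck \cite{TU}, and Proposition 1 is a minimal basis argument in the sense of Forney \cite{Fo}. Proposition 5 is in the spirit of the finite type theorem of Pinkall and Sterling \cite{PS}, but it assumes no periodicity in space.

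Section \ref{sec2} recalls the elementary maps, and section \ref{sec3} defines the Lax matrix for periodic and infinite chains. The main results are derived in section \ref{sec4}. Section \ref{sec5} contains the interpolating Hamiltonian and the examples. Two computations are left to the appendices.

\section{Elementary BTs and their dressing matrices}\label{sec2}

The focusing AL equation is
\begin{equation}\label{AL}
\ii\dot q_k=(1+|q_k|^2)(q_{k+1}+q_{k-1})-2q_k,\qquad k\in\mathbb{Z}.
\end{equation}
All sequences $q$ in this paper are bounded. The right-hand side is a polynomial map of $\ell^\infty$, so (\ref{AL}) has a local flow $\Phi_t$, real analytic in $t$. The equation is equivalent to $\dot L_k=M_{k+1}L_k-L_kM_k$, where
\[
L_k=\frac{1}{\sqrt{1+|q_k|^2}}\begin{pmatrix}\lm&q_k\\-\bar q_k&\lm^{-1}\end{pmatrix},\qquad
M_k=\ii\begin{pmatrix}m_k&q_{k-1}\lm^{-1}-q_k\lm\\ \bar q_{k-1}\lm-\bar q_k\lm^{-1}&-m_k\end{pmatrix}
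\]
and $m_k=1-\frac12(\lm^2+\lm^{-2})-\mathrm{Re}(q_k\bar q_{k-1})$. This is the Lax pair of \cite{Z1} with $r_k=-\bar q_k$, normalised by $\det L_k=1$. Along a solution we define $U_k(\lm,t)$ by $\dot U_k=M_kU_k$ and $U_k(\lm,0)=I$. It is holomorphic for $\lm\in\C^*$, and
\begin{equation}\label{U}
L_k(t)U_k=U_{k+1}L_k(0),\qquad \det U_k=1 .
\end{equation}

Put $f^\star(\lm)=\overline{f(1/\bar\lm)}$ and $\sigma=\diag(1,-1)$. A matrix function $F$ is called \emph{real} if it has the form $\left(\begin{smallmatrix}f&g\\-g^\star&f^\star\end{smallmatrix}\right)$. It has \emph{parity} $m$ if $\sigma F(-\lm)\sigma=(-1)^mF(\lm)$. Scalars are regarded as multiples of $I$.

Let $\cP_m$ be the real vector space of real Laurent polynomials $\sum_{|j|\le m}F_j\lm^j$ of parity $m$, and let $\cS_m$ be the subspace of scalar ones. Both are zero for $m<0$. We write $[F]_j$ for the coefficient of $\lm^j$. Then $L_k\in\cP_1$ and $M_k\in\cP_2$, while $U_k$ is real of parity $0$. We set $\tau=\lm+\lm^{-1}\in\cS_1$. Three elementary facts will be used repeatedly.

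\begin{itemize}
\item[(F1)] On the unit circle a real matrix has determinant $|f|^2+|g|^2$.
\item[(F2)] The zeros of a real function of definite parity are invariant under $\lm\mapsto-\lm$ and $\lm\mapsto1/\bar\lm$. So, if it vanishes at $\lm_1=e^{\mu+\ii\theta}$, it is divisible by $\ii(\lm/\lm_1-\lm_1/\lm)\in\cS_1$ when $\mu=0$, and otherwise by
\[
\pi_{\lm_1}=2\cosh2\mu-e^{-2\ii\theta}\lm^2-e^{2\ii\theta}\lm^{-2}\in\cS_2 .
\]
\item[(F3)] If $m\ge1$ and $|\lm_1|\ne1$, the maps $f\mapsto f(\lm_1)$ and $f\mapsto[f]_m$ send $\cS_m$ onto $\C$, bijectively for $m=1$. If $m\ge0$ and $|\lm_1|=1$, the first map sends $\cS_m$ onto $\R$.
\end{itemize}

Take $\lm_1=e^{\mu+\ii\theta}$ with $\mu\ne0$, and a non-zero solution $v_k=(v_k^1,v_k^2)^T$ of $v_{k+1}=L_k(\lm_1)v_k$. The \emph{elementary BT} is
\begin{equation}\label{BT}
\tl q_k=\frac{Q_k^-q_k+2e^{\ii\theta}\sinh(2\mu)\,v_k^1\bar v_k^2}{Q_k^+},\qquad
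Q_k^\pm=e^{\pm\mu}|v_k^1|^2+e^{\mp\mu}|v_k^2|^2 .
\end{equation}
This is the reduced map of \cite{Z1}, with $w=\ii e^{\ii\theta}$ and $\alpha_k=wv_k^2/v_k^1$. With $u=\lm/w$, its dressing matrix is
\[
E_k=\frac{1}{\sqrt{Q_k^+Q_k^-}}
\begin{pmatrix}Q_k^-u+Q_k^+u^{-1}&2\ii\sinh(2\mu)\,v_k^1\bar v_k^2\\
2\ii\sinh(2\mu)\,\bar v_k^1v_k^2&Q_k^+u+Q_k^-u^{-1}\end{pmatrix}\in\cP_1 .
\]
One checks that $\det E_k=\pi_{\lm_1}$, that $\ker E_k(\lm_1)=\C v_k$, and that $w[E_k]_1$ is a positive diagonal matrix. The product $E_{k+1}L_k\adj E_k$ vanishes at $\lm_1$. By (F2), $E_{k+1}L_kE_k^{-1}$ lies in $\cP_1$. It has determinant $1$ and leading coefficient $\diag(c,0)$ with $c>0$, so it is the matrix $\tl L_k$ of a sequence $\tl q$. Comparison of the $(1,2)$ entries gives (\ref{BT}).

More generally, a \emph{dressing of degree $m$} from $q$ to $\tl q$ is a non-zero sequence $D_k\in\cP_m$ such that
\begin{equation}\label{dress}
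\tl L_kD_k=D_{k+1}L_k .
\end{equation}
Its determinant does not depend on $k$. By (F1), this determinant is not identically zero and the coefficients of $D_k$ are bounded in $k$.

The rotation $q\mapsto e^{\ii\phi}q$ has the dressing $e^{\ii\phi\sigma/2}\in\cP_0$. Hence a composition of rotations and $m$ elementary BTs has a dressing of degree $m$. We denote by $\ell(q,t)$ the least number of elementary BTs which, together with rotations, carry $q$ to $\Phi_tq$. In this definition the parameters and the vectors $v_k$ are arbitrary.

\section{The Lax matrix for periodic and infinite chains}\label{sec3}

In Appendix \ref{appA} we attach to every bounded $q$ matrices $G_k(\lm)$, holomorphic near $\lm=\infty$ and of parity $0$, with $\det G_k=1$ and $G_k(\infty)=I$. For large $|\lm|$ they have two properties.
\begin{itemize}
\item[(G1)] If $Y_k$ is bounded in $k$ and $\tl L_kY_k=Y_{k+1}L_k$, then $\tl G_k^{-1}Y_kG_k$ is diagonal. If $\tl q=q$, it is also independent of $k$.
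\item[(G2)] $U_k=G_k(t)e^{\omega_k\sigma}G_k(0)^{-1}$, where $\omega_k-\ii t(1-\lm^2/2)$ is holomorphic at $\infty$ and takes there a real value $\delta_k$.
\end{itemize}

\textbf{Infinite chain}. Let $X_k$ be a traceless dressing of degree $n$ from $q$ to itself. By (G1),
\begin{equation}\label{X}
X_k=y\,G_k\sigma G_k^{-1},\qquad y^2=-R,\qquad R=\det X_k,\qquad y=x\lm^n+O(\lm^{n-2}).
\end{equation}
If $x=0$, then $X_k\in\cP_{n-2}$. So we may assume $x\ne0$, and we then call $X$ a \emph{Lax matrix} of degree $n$. We say that $q$ is of \emph{finite type} if it has a Lax matrix. Its \emph{type} is the least degree of one.

The zeros of $X_k$ in $\C^*$ do not depend on $k$. By (F2), a Lax matrix $X'$ of least degree $n'$ has none. By (\ref{X}), any Lax matrix of degree $n$ is then $fX'$ with $f\in\cS_{n-n'}$ and $[f]_{n-n'}\neq0$. Thus $q$ has type $n$ exactly when it has a Lax matrix of degree $n$ without zeros. This matrix is unique up to a real factor, and by (F1) its determinant is positive on the unit circle.

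Given $R\in\cS_{2n}$ positive on the unit circle and $x\ne0$, let $\cI=\cI(R,x)$ be the set of all $q$ having a Lax matrix of degree $n$ with these data. We always assume that $\cI$ is not empty. The function $y$ is the same for all its points. We allow $R$ to have multiple zeros and $X$ to have zeros. We need three properties of $\cI$.

First, \emph{the flow is global on $\cI$ and preserves it}. The matrix $X_k(t)=U_kX_kU_k^{-1}$ equals $yG_k(t)\sigma G_k(t)^{-1}=O(\lm^n)$ near $\infty$. It is real and holomorphic on $\C^*$, so it is a Lax matrix of $\Phi_tq$ with the same $R$ and $x$. The $(1,2)$ entry of (\ref{dress}) gives
\begin{equation}\label{qX}
[(X_k)_{12}]_{n-1}=2xq_k .
\end{equation}
By (F1), $2|x||q_k|\le\max_{|\lm|=1}\sqrt R$. This bound makes the flow global.

Second, \emph{each point $P=(\lm_1,y_1)$ with $|\lm_1|\neq1$ and $y_1^2=-R(\lm_1)\ne0$ defines a map $\cB_P:\cI\to\cI$}. It is (\ref{BT}) with $v_k$ an eigenvector of $X_k(\lm_1)$ for the eigenvalue $y_1$. Indeed $E_kX_k\adj E_k$ vanishes at $\lm_1$, so $E_kX_kE_k^{-1}$ is a Lax matrix of $\tl q$ with the same $R$ and $x$.

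Third, \emph{$\cI$ contains a point of type $n$}. Suppose that $q\in\cI$ has type $n'<n$, and write $X=fX'$ as above. The function $f$ has a zero $\lm_1\in\C^*$, which is off the unit circle because $R>0$ there. Apply (\ref{BT}) with a vector $v_0$ that is not an eigenvector of $X_0'(\lm_1)$. Then $X''_k=E_kX_k'\adj E_k$ is a Lax matrix of $\tl q$ of degree $n'+2$. It does not vanish at $\lm_1$, so it has no zeros. Moreover $(f/\pi_{\lm_1})X''$ has the data $R$ and $x$. Hence $\tl q\in\cI$ has type $n'+2$, and we repeat the step until the type is $n$.

\textbf{Periodic case}. Let $q_{k+N}=q_k$ and $\cL_k=L_{k+N-1}\cdots L_k$. The conserved quantities $H_1,\dots,H_{N-1},K$ are defined by
\[
T(\lm)=\mathrm{Tr}\,\cL_k=K^{-1/2}\sum_{l=0}^NH_l\lm^{N-2l},\qquad H_0=H_N=1,\qquad K=\prod_{k=1}^N(1+|q_k|^2).
\]
A \emph{level set} consists of all $N$-periodic sequences with a given $T$. The matrix $\cL_k-T/2$ is a Lax matrix of degree $N$, with determinant $1-T^2/4$ and
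\begin{equation}\label{xper}
x=\tfrac12K^{-1/2}\in\R .
\end{equation}
Wherever $1-T^2/4$ vanishes on the unit circle, so does $\cL_k-T/2$, by (F1). We remove these zeros one at a time by (F2). The factors removed depend only on $T$. Therefore \emph{every level set is contained in a single set $\cI$ with $n\le N$}. On the level set the eigenvectors of $X_k$ are those of $\cL_k$, so the maps $\cB_P$ are the periodic BTs of \cite{Z1}. They preserve the level set, because $E_{k+N}=E_k$.

Almost every $q\in\C^N$ has type $N$. Indeed, if the type is smaller, the polynomials $K^{1/2}\lm^N((\cL_1)_{11}-(\cL_1)_{22})$ and $K^{1/2}\lm^{N-1}(\cL_1)_{12}$ have a common zero. Their resultant is a polynomial in $q,\bar q$. It does not vanish at $q=(1,0,\dots,0)$, where the two polynomials are $\lm^{2N}-1$ and $\lm^{2N-2}$.

\section{Exact discretisation of the physical flow}\label{sec4}

Fix a set $\cI(R,x)$ and a real time $t$. We first describe all the dressings from $q$ to $\Phi_tq$. Then we factorise them, and finally we determine their least degree.

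\textbf{The dressings of the flow}. Let $V_m(t)$ be the real vector space of pairs $\psi=(a,b)$ of real scalar functions, holomorphic on $\C^*$ and of parities $m$ and $m-n$, such that
\begin{equation}\label{V}
\psi^\pm\doteq(a\pm by)\,e^{\pm\ii t(1-\lm^2/2)}=O(\lm^m),\qquad\lm\to\infty .
\end{equation}
This space depends only on $R$, $x$ and $t$. We call $A^\pm=[\psi^\pm]_m$ the leading coefficients of $\psi$. If both vanish, then $\psi\in V_{m-2}$. Also $\cS_jV_m\subset V_{m+j}$, and a zero of $\psi$ can be removed by (F2), which lowers $m$ by one or two.

For $0\ne\psi\in V_m(t)$ and \emph{any} $q\in\cI$, put
\begin{equation}\label{D}
D_k=U_k(a+bX_k).
\end{equation}
By (G2) and (\ref{X}), $D_k=O(\lm^m)$ at $\infty$. Being real, it lies in $\cP_m$; in particular $V_m=0$ for $m<0$. By (\ref{U}), $D$ is a dressing from $q$ to $\Phi_tq$, and
\begin{equation}\label{top}
[D_k]_m=\diag(e^{\delta_k}A^+,e^{-\delta_k}A^-),\qquad \det D_k=p\doteq a^2+b^2R\in\cS_{2m}.
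\end{equation}

Conversely, let $q$ have type $n$, and consider the finite linear system
\begin{equation}\label{lin}
X_0(t)F=FX_0(0),\qquad F\in\cP_m .
\end{equation}
If $F$ solves it, $U_0^{-1}F$ commutes with $X_0$. The commutant of a non-zero traceless $2\times2$ matrix is spanned by $I$ and the matrix itself. Since $X_0$ has no zeros, $U_0^{-1}F=a+bX_0$ with unique holomorphic $a,b$. Uniqueness gives their reality and parity, and (G2) gives (\ref{V}). So $\psi\mapsto D_0$ identifies $V_m(t)$ with the solution space of (\ref{lin}).

By (G1) and (\ref{X}), every dressing $D$ from $q$ to $\Phi_tq$ gives a solution $F=D_0$. Hence
\begin{equation}\label{low}
\ell(q,t)\ge d(t)\doteq\min\{m:V_m(t)\ne0\}\qquad\text{for every $q\in\cI$ of type $n$.}
\end{equation}

For $\psi_1\in V_{m_1}$ and $\psi_2\in V_{m_2}$ define
\[
W(\psi_1,\psi_2)=a_1b_2-a_2b_1=\frac{\psi_1^-\psi_2^+-\psi_1^+\psi_2^-}{2y}.
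\]
The first expression is real and holomorphic on $\C^*$, and the second controls its growth. Thus
\begin{equation}\label{W}
W\in\cS_{m_1+m_2-n},\qquad[W]_{m_1+m_2-n}=\frac{A_1^-A_2^+-A_1^+A_2^-}{2x}.
\end{equation}
There are pairs with $W\not\equiv0$. Indeed, $X_0^2=-R$, so $F=X_0(t)C+CX_0(0)$ solves (\ref{lin}) with $m=n+1$ for every $C\in\cP_1$. We may choose $C$ equal to $U_0$, or to $U_0X_0$, at $\lm=1$. This gives $\psi(1)=(0,2)$ and $\psi(1)=(-2R(1),0)$ respectively.

Write $d=d(t)$ and take $0\ne\psi_1\in V_d$. By minimality, $\psi_1$ has no zeros and $(A_1^+,A_1^-)\ne0$. Take $\psi_2\in V_{d'}$ with $W=W(\psi_1,\psi_2)\not\equiv0$ and $d'$ as small as possible. Then $d'\ge d$ and, by (\ref{W}), $d+d'\ge n$. If $d+d'>n$, one of three cases occurs.
\begin{itemize}
\item $W(\lm_0)=0$ with $|\lm_0|=1$. By (F3), some $\psi_2-f\psi_1$ with $f\in\cS_{d'-d}$ vanishes at $\lm_0$.
\item $W(\lm_0)=0$ with $|\lm_0|\ne1$. By (F3), some $\tau\psi_2-f\psi_1$ with $f\in\cS_{d'-d+1}$ vanishes at $\lm_0$.
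\item $[W]_{d+d'-n}=0$. By (F3), some $\tau\psi_2-f\psi_1$ with $f\in\cS_{d'-d+1}$ has zero leading coefficients.
\end{itemize}
In each case, after removing the zero if there is one, we have an element of $V_{d'-1}$ whose $W$ with $\psi_1$ is not zero. This contradicts the choice of $d'$. So $d+d'=n$ and $W$ is a non-zero constant. Cramer's rule $W\psi=W(\psi,\psi_2)\psi_1+W(\psi_1,\psi)\psi_2$, together with (\ref{W}), now proves the following.

\medskip\noindent\textbf{Proposition 1}. For every $t$ one has $d=d(t)\le n/2$. There are $\psi_1\in V_d$ and $\psi_2\in V_{n-d}$ such that
\[
V_m=\cS_{m-d}\,\psi_1\oplus\cS_{m-n+d}\,\psi_2\qquad\text{for all }m .
\]
Moreover $a_1b_2-a_2b_1$ is a non-zero constant, and $A_1^-A_2^+\ne A_1^+A_2^-$.
\medskip

\textbf{Factorisation}. Call $\psi\in V_m$ \emph{admissible} if $A^+A^-\ne0$ and $a$ does not vanish at any zero of $R$. We show that such a $\psi$ factorises $\Phi_t$ on the whole of $\cI$.

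Removing a zero of $\psi$ lowers $m$ and preserves both admissibility and the ratio $A^+/A^-$. So assume that $\psi$ has no zeros. Then $p>0$ on the unit circle and $[p]_{2m}=A^+A^-\ne0$. Hence $p$ is a constant times $\pi_{\lm_1}\cdots\pi_{\lm_m}$, where $|\lm_j|>1$ and repetitions are allowed. We have $R(\lm_j)\ne0$ by admissibility, and $b(\lm_j)\ne0$ because $\psi$ has no zeros. Define
\begin{equation}\label{par}
P_j=(\lm_j,y_j),\qquad y_j=-\frac{a(\lm_j)}{b(\lm_j)},\qquad\phi=\arg\frac{A^+}{A^-}.
\end{equation}
Then $y_j^2=-R(\lm_j)\neq0$. For any $q\in\cI$, the matrix (\ref{D}) at $\lm_j$ equals $b\,(X_k(t)-y_j)U_k$. Its image is therefore the eigenline of $X_k(t)$ for the eigenvalue $-y_j$.

Suppose inductively that $D_k=D'_kE_k^{(j-1)}\cdots E_k^{(1)}$, where $E^{(i)}$ is the dressing matrix of $\cB_{P_i}$ and $D'$ is a dressing of degree $m-j+1$ from $q'=\cB_{P_{j-1}}\cdots\cB_{P_1}q$ to $\Phi_tq$. The matrix $D'_k(\lm_j)$ is singular, and its image contains that of $D_k(\lm_j)$. So its image is the same eigenline.

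On the other hand $X_k(t)D'_k=D'_kX'_k$, where $X'$ is the Lax matrix of $q'$. So $D_k'(\lm_j)$ sends the $y_j$-eigenline of $X'_k$ into the $y_j$-eigenline of $X_k(t)$. Since $y_j\ne-y_j$, it annihilates that line. Thus $D'_k\adj E_k^{(j)}$ vanishes at $\lm_j$. By (F2), $D'_k(E_k^{(j)})^{-1}\in\cP_{m-j}$, and the induction continues.

After $m$ steps there remains a dressing $\diag(c_k,\bar c_k)\in\cP_0$. By (\ref{dress}) it multiplies the $k$-th variable by $c_k/\bar c_k$. By (\ref{top}) and the form of $[E_k]_1$, this number is a positive multiple of $A^+/A^-$. It has modulus one, so it equals $e^{\ii\phi}$. We have proved:

\medskip\noindent\textbf{Proposition 2}. If $V_m(t)$ contains an admissible element, then
\begin{equation}\label{main}
\Phi_t=e^{\ii\phi}\,\cB_{P_{m'}}\circ\cdots\circ\cB_{P_1}\qquad\text{on the whole of }\cI,
\end{equation}
with $m'\le m$ and with the parameters (\ref{par}).
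\medskip

\textbf{Admissible elements for every time}. Consider $\gamma\tau^{n-2d}\psi_1+\psi_2\in V_{n-d}$ with $\gamma\in\R$. By Proposition 1, each of the finitely many conditions for admissibility excludes at most one $\gamma$. So $V_{n-d}$ always contains an admissible element. If $d=0$, then $\psi_1$ is itself admissible, because $p=A_1^+A_1^-$ is a positive constant. For $n\ge1$, it follows that $n-1$ factors are always enough.

We can also arrange that $\phi=0$. For $m\ge\max(d+1,n-d)$ take
\begin{equation}\label{pure}
\psi=(\gamma\lm+\bar\gamma\lm^{-1})\,\tau^{m-d-1}\psi_1+\tau^{m-n+d}\psi_2,\qquad\gamma\in\C .
\end{equation}
The ratio $A^+/A^-=(\gamma A_1^++A_2^+)/(\gamma A_1^-+A_2^-)$ is a non-degenerate M\"obius function of $\gamma$. So it is finite and positive for infinitely many $\gamma$. By (F3), each zero of $R$ excludes at most one of them.

\textbf{The least degree}. We call a set of times \emph{discrete} if it is finite in every bounded interval, and we say that a property holds for \emph{generic} $t$ if it fails only on a discrete set. Let $d_*=\max_td(t)$, and fix $q\in\cI$ of type $n$.

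The coefficients of (\ref{lin}) are real analytic in $t\in\R$. The inequality $d(t)<d_*$ means that (\ref{lin}) has a non-zero solution for $m=d_*-1$. This is the vanishing of analytic minors, not all identically zero. So $d(t)=d_*$ for generic $t$. If $2d_*=n$, we already know that $V_{d_*}=V_{n-d_*}$ contains an admissible element for these $t$.

Suppose then that $2d_*<n$. For generic $t$ the space $V_{d_*}(t)$ is one-dimensional. Suitable minors of (\ref{lin}) therefore give a solution that is analytic in $t\in\R$ and not identically zero. Let $\psi(t)=(a,b)\in V_{d_*}(t)$ be the corresponding pair. Differentiating (\ref{V}) in $t$ shows that
\begin{equation}\label{dot}
\dot\psi\in V_{d_*+2}(t),\quad\text{with leading coefficients }\pm\tfrac{\ii}{2}A^\pm .
\end{equation}
By (\ref{W}),
\begin{equation}\label{c}
c\doteq a\dot b-\dot ab\in\cS_{2d_*+2-n},\qquad[c]_{2d_*+2-n}=\frac{\ii A^+A^-}{2x}.
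\end{equation}

The function $c$ cannot vanish identically in $(\lm,t)$. Otherwise, for generic $t$, Proposition 1 would give $\dot\psi=f\psi$ with $f\in\cS_2$. Here $[f]_2\ne0$ by (\ref{dot}), since $(A^+,A^-)\ne0$. Then $\dot p=2fp$ would have higher degree in $\lm$ than $p$. This is impossible at the times where the degree of $p$ is maximal, and those times are generic.

Consequently $2d_*+2-n$ equals $0$ or $1$. A non-zero element of $\cS_0$ or $\cS_1$ has a non-zero leading coefficient and no zeros off the unit circle. The first fact gives $A^+A^-\ne0$ for generic $t$. The second shows that, for a zero $\lm_0$ of $R$, the function $a(\lm_0,t)$ cannot vanish for all $t$, since $c(\lm_0,t)$ would then do so too. Thus $\psi(t)$ is admissible for generic $t$.

The only way to have $d_*\ne\lfloor n/2\rfloor$ is now $n=2d_*+2$. In Appendix \ref{appB} we show that this requires $n\equiv2\pmod4$ and $x\in\ii\R$. In all cases $\max(d_*+1,n-d_*)\le\lfloor n/2\rfloor+1$. Combining this with (\ref{low}), (\ref{pure}) and Proposition 2, we obtain the general result. Its periodic version follows from section \ref{sec3}, where $x$ is real for data of type $N$ by (\ref{xper}). The case $n=0$ is trivial, since then $q=0$ by (\ref{qX}).

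\medskip\noindent\textbf{Proposition 3}. Let $n\ge1$. For every $t\in\R$, formula (\ref{main}) holds on $\cI(R,x)$ with at most $n-1$ factors, whose parameters depend only on $R$, $x$ and $t$. For generic $t$ it holds with $d_*$ factors, and $\ell(q,t)=d_*$ for every $q\in\cI$ of type $n$. Here
\[
d_*=\lfloor n/2\rfloor,
\]
unless $n\equiv2\pmod4$ and $x\in\ii\R$, in which case $d_*$ is $n/2$ or $n/2-1$. For generic $t$, formula (\ref{main}) also holds with $\phi=0$ and at most $\lfloor n/2\rfloor+1$ factors.

\medskip\noindent\textbf{Proposition 4}. For each level set of the $N$-periodic focusing AL chain there is a discrete set $Z\subset\R$ with the following properties.
\begin{enumerate}
\item For $t\notin Z$, the map $\Phi_t$ is, on the whole level set, a rotation composed with at most $\lfloor N/2\rfloor$ periodic BTs (\ref{BT}). It is also a composition of at most $\lfloor N/2\rfloor+1$ of them without any rotation.
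\item For $t\in Z$, it is a rotation composed with at most $N-1$ of them.
\item If $q$ has type $N$, as almost every $q\in\C^N$ does, then $\ell(q,t)=\lfloor N/2\rfloor$ for all $t\notin Z$.
\end{enumerate}
In 1 and 2 the parameters and the angle depend only on $t$ and on the conserved quantities.
\medskip

\textbf{Remark}. The $j$-th iterate of (\ref{main}) is exactly $\Phi_{jt}$, with no restriction on the size of $t$. Finding the parameters is a transcendental problem, but it is solved once for the whole level set. For data of type $N$, one exact time step determines them through the linear system (\ref{lin}) and formula (\ref{par}). Every further step is rational in $q,\bar q$ and takes $O(N^2)$ operations.

\textbf{The converse on the infinite chain}. Let $q(t)$ be a solution that is bounded between the times $0$ and $h\ne0$. Suppose that there is a dressing $D$ from $q(0)$ to $q(h)$. We construct a Lax matrix of $q(0)$.

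The matrices $Y_k=(\adj D_k)U_k(\lm,h)$ are real, of definite parity and holomorphic on $\C^*$. They satisfy $L_k(0)Y_k=Y_{k+1}L_k(0)$. By (G1), $D_0=G_0(h)\diag(g^+,g^-)G_0(0)^{-1}$, where $g^\pm$ are meromorphic at $\infty$ and not identically zero. By (G1) and (G2), the traceless part of $Y_k$ is, near $\infty$,
\[
Y_k^0=\chi\,G_k(0)\sigma G_k(0)^{-1},\qquad\chi=\tfrac12\left(g^-e^{\omega_0}-g^+e^{-\omega_0}\right).
\]
Since $h\ne0$, the function $e^{2\omega_0}$ has an essential singularity at $\infty$. Hence $\chi\not\equiv0$.

The scalar $\varphi=-\ii(Y^0_0)_{11}$ is therefore real and not identically zero. The quotients $Y_k^0/\varphi$ are real and meromorphic on $\C^*$. The factor $\chi$ cancels in them, so they are holomorphic at $\infty$, with value $\ii\sigma$. By reality they are holomorphic at $0$, and so they are rational. They are conjugate to one another by products of the $L_k$, so their poles and the orders of these poles do not depend on $k$. Clearing the poles with the factors in (F2) gives a Lax matrix. Together with Proposition 3, this proves:

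\medskip\noindent\textbf{Proposition 5}. For a bounded sequence $q$ the following are equivalent:
\begin{enumerate}
\item $q$ is of finite type;
\item for some $h\ne0$, $\Phi_hq$ exists and is obtained from $q$ by finitely many elementary BTs and rotations;
\item the same is true for every $h\in\R$.
\end{enumerate}

\section{The interpolating Hamiltonian and some examples}\label{sec5}

In \cite{Z1} a function $\cH$ generates the flow $\dot q_k=-(1-q_kr_k)\,\partial\cH/\partial r_k$, to be evaluated here at $r=-\bar q$. Propositions 1 and 2 of that paper show that the periodic BT with parameters $(\mu,\theta)$ is the time-one map of
\[
-2\int_{-\mu+\ii\theta}^{\mu+\ii\theta}\kappa(s)\,ds,\qquad 2\cosh\kappa(s)=T(e^s).
\]
Here the segment is assumed free of branch points, and at its upper end $e^\kappa$ is the eigenvalue of $\cL_k$ on $v_k$. The rotation is the time-one map of $\ii\phi\ln K$. All these Hamiltonians are functions of the conserved quantities, so their flows commute. Hence a composition of $m$ BTs and a rotation is the time-one map of the sum
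\begin{equation}\label{Ham}
\cH=\ii\phi\ln K-2\sum_{j=1}^m\int_{-\mu_j+\ii\theta_j}^{\mu_j+\ii\theta_j}\kappa(s)\,ds .
\end{equation}

Equation (\ref{AL}) is generated by $\ii(H_1+H_{N-1}+2\ln K)$. Put $\Delta=2K^{1/2}\sinh\kappa$, and differentiate (\ref{Ham}) with respect to $H_l$ and $\ln K$ at fixed parameters. The composition equals $\Phi_t$ on a level set whenever, with the same segments,
\begin{equation}\label{abel}
\begin{aligned}
-2\sum_j\int\frac{e^{(N-2l)s}}{\Delta}\,ds&=\ii t\,(\delta_{l,1}+\delta_{l,N-1}),\qquad 1\le l\le N-1,\\
\ii\phi+\sum_j\int\frac{K^{1/2}T(e^s)}{\Delta}\,ds&=2\ii t .
\end{aligned}
\end{equation}
These conditions are sufficient. They need not be necessary, because the flows have periods.

The two periodic chains considered in \cite{Z1} have $N=3$ and $N=16$. By Proposition 4, for generic $t$ one BT and a rotation give the exact physical flow of the first. For the second, eight BTs and a rotation are enough, and for almost all data seven are not.

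The case $N=2$ shows that $N$ parameters $(\mu_j,\theta_j)$ alone may be insufficient. Take $q$ of type $2$ with $H_1=-2\,\mathrm{Re}(q_1\bar q_2)>0$. The vector fields of $\ii H_1$ and $\ii\ln K$ are independent at $q$; otherwise $\Phi_tq$ would be a rotation of $q$, contrary to Proposition 4. Suppose that $\Phi_tq$ is a single BT of $q$, with no rotation, along a sequence of non-zero times $t\to0$. The matrices $E_0$ solve (\ref{lin}), so these BTs are periodic. Rescaled to unit norm, the $E_0$ accumulate only at solutions of (\ref{lin}) for $t=0$, which lie in $\cS_1$. Taking determinants gives $\mu\to0$.

Both maps are then flows of the two independent fields for small times, so (\ref{abel}) must hold with $\phi=0$. Subtracting its two equations gives
\[
\int_{-\mu+\ii\theta}^{\mu+\ii\theta}\frac{4\cosh^2s+H_1}{\Delta}\,ds=0 .
\]
This is false for small $\mu\neq0$, because the integrand is holomorphic and non-zero near the imaginary axis. So without rotation the bound $\lfloor N/2\rfloor+1$ is sharp for $N=2$. For larger $N$ we have not decided whether $\lfloor N/2\rfloor$ factors can suffice without rotation.

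For solitons the parameters are elementary. Let $f=\pi_{z_1}\cdots\pi_{z_J}$, with $|z_j|>1$ and distinct $z_j^2$. The vacuum has the Lax matrix $\ii f\sigma$, with $R=f^2$ and $y=\ii f$. The procedure of section \ref{sec3} produces from it the $J$-soliton solutions, of type $n=2J$, in the same set $\cI$. Put
\[
\Omega=\ii t\left(1-\tfrac12(\lm^2+\lm^{-2})\right),\qquad g=(a+\ii bf)e^{\Omega}.
\]
Then $g^\star=(a-\ii bf)e^{-\Omega}$. Condition (\ref{V}) says that $g=\sum_{l=0}^mg_l\lm^{m-2l}$, and $b$ is holomorphic exactly when
\begin{equation}\label{sol}
g(z_j)=e^{2\Omega(z_j)}g^\star(z_j),\qquad j=1,\dots,J .
\end{equation}
This is a real linear system for the $g_l$. The parameters $\lm_j$ are the zeros of $p=gg^\star$ outside the unit circle, taken up to sign.

Now let $J=2\nu+1$, let all $z_j$ be real, and take for $g$ a complex polynomial of degree at most $\nu$ in $\lm^2+\lm^{-2}$. Then (\ref{sol}) says that $g(z_j)e^{-\Omega(z_j)}$ is real. These are $2\nu+1$ real conditions on $2\nu+2$ real unknowns, so $d_*=2\nu=n/2-1$. The exceptional value in Proposition 3 therefore occurs for every $n\equiv2\pmod4$.

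Finally, suppose that $q$ is of finite type and $q_k=0$ for $k<k_0$. Then $(X_{k+1})_{12}=\lm^2(X_k)_{12}$ for $k<k_0$. The degrees are bounded, so $(X_{k_0})_{12}=0$, and $q_{k_0}=0$ by (\ref{qX}). By induction $q=0$. Proposition 5 then shows that no finite composition of BTs reproduces even one time step of a non-zero datum with finite support.

\appendix
\section{Diagonalisation for large $\lm$}\label{appA}

The matrices $L_k$ carry the lines through $(1,\eta_k)^T$ and $(\xi_k,1)^T$ to the corresponding lines at $k+1$ if
\[
\eta_{k+1}=\frac{\lm^{-1}\eta_k-\bar q_k}{\lm+q_k\eta_k},\qquad
\xi_k=\frac{\lm^{-1}\xi_{k+1}-q_k}{\lm+\bar q_k\xi_{k+1}} .
\]
If $|\lm|$ is large in terms of $\sup_k|q_k|$, the right-hand sides define contractions of the ball of radius $1/2$ in $\ell^\infty$. The fixed points are holomorphic in $\lm^{-1}$ and depend smoothly on $q$. By uniqueness they are odd in $\lm$, and $\eta_k=-\bar q_{k-1}\lm^{-1}+O(\lm^{-3})$. Put
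\[
G_k=(1-\xi_k\eta_k)^{-1/2}\begin{pmatrix}1&\xi_k\\\eta_k&1\end{pmatrix}.
\]
These matrices and their inverses are bounded in $k$. Moreover $G_{k+1}^{-1}L_kG_k=\diag(g_k,g_k^{-1})$, with $|g_k|\ge2$ for large $|\lm|$.

Let $Y_k$ be as in (G1). When $k$ increases by one, the off-diagonal entries of $\tl G_k^{-1}Y_kG_k$ are multiplied by $(\tl g_kg_k)^{\pm1}$. They are bounded on $\mathbb{Z}$, so they vanish. The diagonal entries are multiplied by $(\tl g_k/g_k)^{\pm1}$, which is $1$ if $\tl q=q$. This proves (G1).

By Gronwall's inequality $U_k$ is bounded in $k$, so (G1) applies to (\ref{U}). Thus $G_k(t)^{-1}U_kG_k(0)$ is diagonal, with determinant one. The first column of $U_kG_k(0)$ has the form $z\,(1,\eta_k(t))^T$, and
\[
\dot z/z=(M_k)_{11}+(M_k)_{12}\,\eta_k=\ii(1-\lm^2/2)-\mathrm{Im}(q_k\bar q_{k-1})+O(\lm^{-2}).
\]
Since $\xi_k\eta_k=O(\lm^{-2})$, integration in $t$ gives (G2).

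\section{The case $n=2d_*+2$}\label{appB}

We show that in this case $n\equiv2\pmod4$ and $x\in\ii\R$. Let $\psi(t)=(a,b)$ be the analytic family of section \ref{sec4}, divided by a power of $t$ so that $\psi(0)\ne0$. By (\ref{c}), $c=c(t)\not\equiv0$ is independent of $\lm$. A superscript $(l)$ denotes the Taylor coefficient of $t^l$.

At $t=0$ Proposition 1 holds with $\psi_1=(1,0)$ and $\psi_2=(0,1)$. So $b^{(0)}=0$ and $0\neq a^{(0)}\in\cS_{d_*}$. Write $b=\beta t^j+O(t^{j+1})$ with $j\ge1$ and $\beta\not\equiv0$. Then
\[
c=j\,a^{(0)}\beta\,t^{j-1}+O(t^j),
\]
so $a^{(0)}\beta$ is a non-zero constant. A real Laurent polynomial without zeros in $\C^*$ is constant. Hence $a^{(0)}$ is constant, and by parity $d_*=2\nu$ is even. This gives $n=4\nu+2$. We normalise $a^{(0)}=1$, so that $\beta$ is a non-zero real number.

Next we bound the degrees of the $a^{(l)}$. The identity $c\ddot a-\dot c\dot a+W(\dot\psi,\ddot\psi)a=0$ can be written as
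\[
t\ddot a-\Gamma\dot a+\epsilon a=0,\qquad\Gamma=\frac{t\dot c}{c}=j-1+O(t),\qquad\epsilon=\frac{t\,W(\dot\psi,\ddot\psi)}{c}.
\]
Since $a^{(0)}=1$, this equation shows that $\epsilon$ is analytic at $t=0$. Applying (\ref{dot}) twice, and then (\ref{W}), we find $W(\dot\psi,\ddot\psi)\in\cS_4$ with leading coefficient $c/4$. Hence $\epsilon^{(i)}\in\cS_4$ for all $i$, and $\epsilon^{(0)}\in\cS_2$. The coefficient of $t^{l-1}$ in the equation is
\[
l(l-j)\,a^{(l)}=\sum_{i=1}^{l}(l-i)\Gamma^{(i)}a^{(l-i)}-\sum_{i=0}^{l-1}\epsilon^{(i)}a^{(l-1-i)} .
\]
By induction, $a^{(l)}\in\cS_{2l}$ for $l<j$.

From $\dot U_0=M_0U_0$ we get $U_0^{(l)}\in\cP_{2l}$, with leading coefficient $(-\ii\sigma/2)^l/l!$. Put $C=U_0\sum_{l<j}a^{(l)}t^l$. Then $C^{(l)}\in\cP_{2l}$ and $[C^{(l)}]_{2l}=\diag(u_l^+,u_l^-)$, where
\begin{equation}\label{u}
\sum_lu_l^\pm\zeta^l=e^{\mp\ii\zeta/2}\sum_{l<j}[a^{(l)}]_{2l}\,\zeta^l .
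\end{equation}
All Taylor coefficients of $U_0(a+bX_0)$ lie in $\cP_{2\nu}$. Therefore
\begin{equation}\label{Cl}
C^{(l)}\in\cP_{2\nu}\quad(l<j),\qquad C^{(j)}+a^{(j)}I+\beta X_0\in\cP_{2\nu}.
\end{equation}
Since $[X_0]_{4\nu+2}=x\sigma\ne0$, the traceless part of the second relation forces $j\ge2\nu+1$. The first relation gives $u_l^\pm=0$ for $\nu<l<j$. With $\Pi^\pm=\sum_{l\le\nu}u_l^\pm\zeta^l$, formula (\ref{u}) yields
\[
e^{\ii\zeta}\,\Pi^+-\Pi^-=(u_j^--u_j^+)\,\zeta^j+O(\zeta^{j+1}),\qquad\Pi^\pm(0)=1 .
\]

So $\Pi^-/\Pi^+$ is the diagonal Pad\'e approximant of $e^{\ii\zeta}$. Recall that there is a unique rational function with numerator and denominator of degree at most $\nu$ that differs from $e^s$ by $O(s^{2\nu+1})$, and that the leading term of its error is
\[
(-1)^\nu\frac{(\nu!)^2}{(2\nu)!\,(2\nu+1)!}\,s^{2\nu+1}
\]
(see \cite{HW}, section IV.3). With $s=\ii\zeta$, we conclude that $j=2\nu+1$ and that $u_j^--u_j^+$ is purely imaginary. Finally, the coefficient of $\lm^{4\nu+2}$ in the second relation of (\ref{Cl}) gives $2\beta x=u_j^--u_j^+$. Hence $x\in\ii\R$.

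\begin{thebibliography}{40}
\bibitem{AL1} Ablowitz M.J., Ladik J.F.: Nonlinear differential-difference equations and Fourier analysis, {\it J. Math. Phys.}, {\bf 17}, 1011--1018, 1976.
\bibitem{AL2} Ablowitz M.J., Ladik J.F.: A nonlinear difference scheme and inverse scattering, {\it Stud. Appl. Math.}, {\bf 55}, 213--229, 1976.
\bibitem{FIT} Finkel A., Isaacson E., Trubowitz E.: An explicit solution of the inverse periodic problem for Hill's equation, {\it SIAM J. Math. Anal.}, {\bf 18}, 46--53, 1987.
\bibitem{Fo} Forney G.D.: Minimal bases of rational vector spaces, with applications to multivariable linear systems, {\it SIAM J. Control}, {\bf 13}, 493--520, 1975.
\bibitem{GHMT} Gesztesy F., Holden H., Michor J., Teschl G.: Algebro-geometric finite-gap solutions of the Ablowitz-Ladik hierarchy, arXiv:nlin/0611055.
\bibitem{HW} Hairer E., Wanner G.: Solving Ordinary Differential Equations II, 2nd edition, Springer, Berlin, 1996.
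\bibitem{HKS} Hauswirth L., Kilian M., Schmidt M.U.: Finite type minimal annuli in $\mathbb{S}^2\times\R$, arXiv:1210.5606.
\bibitem{KXZ} Kotani S., Xu J., Zhang S.: Toda flow with unbounded initial data, arXiv:2604.05434.
\bibitem{KV} Kuznetsov V., Vanhaecke P.: B\"acklund transformations for finite-dimensional integrable systems: a geometric approach, {\it J. Geom. Phys.}, {\bf 44}, 1--40, 2002.
\bibitem{MEKL} Miller P.D., Ercolani N.M., Krichever I.M., Levermore C.D.: Finite genus solutions to the Ablowitz-Ladik equations, {\it Comm. Pure Appl. Math.}, {\bf 48}, 1369--1440, 1995.
\bibitem{PS} Pinkall U., Sterling I.: On the classification of constant mean curvature tori, {\it Ann. of Math.}, {\bf 130}, 407--451, 1989.
\bibitem{S} Suris Y.B.: A note on an integrable discretization of the nonlinear Schr\"odinger equation, {\it Inverse Problems}, {\bf 13}, 1121--1136, 1997.
\bibitem{TU} Terng C.-L., Uhlenbeck K.: B\"acklund transformations and loop group actions, {\it Comm. Pure Appl. Math.}, {\bf 53}, 1--75, 2000.
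\bibitem{TT} Tsuchida T.: A systematic method for constructing time discretizations of integrable lattice systems: local equations of motion, {\it J. Phys. A: Math. Theor.}, {\bf 43}, 415202, 2010.
\bibitem{Z1} Zullo F.: On an integrable discretisation of the Ablowitz-Ladik hierarchy, arXiv:1303.1639.
\bibitem{Z2} Zullo F.: B\"acklund transformations and Hamiltonian flows, arXiv:1207.0387.
\end{thebibliography}
\end{document}
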